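# Longest paths and cover times of random Apollonian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the length of the longest path in a random Apollonian network, divided by $n^\alpha$, converges almost surely and in expectation to a positive, non-degenerate limit. The exponent $\alpha$ is characterised by a distributional equation and satisfies $0.88\le\alpha<0.99$. We also show that the cover time of the network is close to $\frac{3}{28}n(\log n)^2/\log\log n$ with high probability.

---

An **Apollonian network** is a plane triangulation obtained from a triangle by repeatedly placing a new vertex inside a face and joining it to the three corners of that face. Throughout, "face" means bounded face. Let $G_0$ be a triangle, and obtain $G_{n+1}$ from $G_n$ by subdividing a uniformly chosen face in this way. Then $G_n$ has $n+3$ vertices, $3n+3$ edges and $2n+1$ faces. This is the **random Apollonian network** of Zhou, Yan and Wang [15]. We write $L_n$ for the number of edges in a longest self-avoiding path of $G_n$.

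Degrees and distances in this model are well understood [10, 11, 13], but the order of $L_n$ has remained open. Frieze and Tsourakakis [11] conjectured that it is linear. Ebrahimzadeh et al. [10] disproved this, and also showed that $L_n\ge(2n+1)^{\log2/\log3}$ and $\mathbb E[L_n]\ge cn^{0.88}$. Cooper and Frieze [8] obtained the upper bound $n\exp(-(\log n)^c)$ for every $c<2/3$. Collevecchio, Mehrabian and Wormald [7] improved it to $n^{\delta}$ with $\delta=1-4\cdot10^{-8}$. To our knowledge these are the best previous bounds, and it was not known whether $\log L_n/\log n$ converges.

Our main result gives the first-order behaviour of $L_n$.

**Theorem 1.** *There are a constant $\alpha\in[0.88,0.99)$ and a random variable $\Lambda$ such that*
$$\frac{L_n}{n^\alpha}\longrightarrow\Lambda\qquad\text{almost surely.}$$
*The limit is almost surely positive and finite, and its support is unbounded. In particular, $L_n$ is not concentrated.*

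The exponent is characterised in Proposition 15 as the solution of a nonlinear eigenvalue problem. We do not have a closed form for it. The bound $\alpha\ge0.88$ comes from [10].

**Corollary 2.** *We have $\mathbb E[\Lambda]<\infty$ and $\mathbb E[L_n]=(1+o(1))\,\mathbb E[\Lambda]\,n^\alpha$.*

The same construction determines the **cover time** $\tau_{\rm cov}(G_n)$, the number of steps that simple random walk from a corner of $G_0$ needs to visit every vertex. Planar graphs of bounded degree have expected cover time at least of order $n(\log n)^2$ [12]. Random Apollonian networks are covered slightly faster. Here $o_p(1)$ denotes a term tending to zero in probability, over both the graph and the walk.

**Theorem 3.** *As $n\to\infty$,*
$$\tau_{\rm cov}(G_n)=\Big(\frac3{28}+o_p(1)\Big)\frac{n(\log n)^2}{\log\log n}.$$

We now describe the ideas. Our construction resembles the one that Angel, Goldschmidt and Michaeli [3] use for cover times of recursive trees. They generate a tree and a random field on it by a single continuous-time branching process, so that the maximum of the field is a functional of a branching random walk. They then stop the process at size $n$, and pass from annealed to quenched statements by concentration. For Theorem 3 we follow them in growing the graph in continuous time and estimating the maximum of its Gaussian free field. (Branching process descriptions of Apollonian networks were used for distances in [10, 13].)

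For Theorem 1 the field lives on the faces, and it is summed along a path before we maximise. Heuristically, suppose that at time $t$ the longest paths between the outer corners have lengths $e^{\beta t}W$, for a random vector $W$. Conditioning on the first subdivision gives an equation $W=e^{-\beta E}\Phi(W_1,W_2,W_3)$, where $\Phi$ is a maximum of sums. There are about $e^{2t}$ faces at time $t$, so we expect $\alpha=\beta/2$. Equations of this kind are surveyed in [2]. Biggins' theorem [4], which treats the pure maximum arising in [3], does not apply to them.

The proof does not begin by solving the equation. We observe that any light-tailed field on the faces is dominated by one which the branching process itself generates in one more unit of time. This gives the growth rate up to constants. We then show that any two subsequential limits are proportional, by improving the best constants in their ratio, in the spirit of Birkhoff's proof of the Perron–Frobenius theorem [5]. The closest result we know for another model is the scaling limit of the longest increasing subsequence of Brownian separable permutations [1].

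## 1. Background

Below, $c$ and $C$ are positive constants which may change from line to line.

### 1.1. Continuous time construction

The triangles that ever appear as faces are called **cells**, and are indexed by words $u$ in the letters $1,2,3$. The corners of a cell occupy positions $1,2,3$, and the empty word is $G_0$. When $u$ **splits**, a vertex called its **centre** is inserted. The child $ui$ is obtained from $u$ by putting the centre in place of the corner in position $i$.

Give the cells independent $\mathsf{Exp}(1)$ lifetimes $\omega=(E_u)$. The birth time $b_u$ is the sum of the lifetimes of the strict ancestors of $u$, so $(b_u)$ is a branching random walk. Let $G(t)$ be the network at time $t$. Its set of faces is $\mathcal A_t=\{u:b_u\le t<b_u+E_u\}$, and we put $N_t=|\mathcal A_t|$. Let $(\mathcal F_t)$ be the natural filtration and $T_n$ the time of the $n$th split.

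For a function $f$ of $\omega$, we write $f_u$ for $f$ evaluated on the lifetimes of $u$ and its descendants. For $u\in\mathcal A_s$, we define $f_{u,s}$ in the same way, with $E_u$ replaced by the residual lifetime $b_u+E_u-s$. We recall some standard facts.

**Claim 4.** *The sequence $(G(T_n))$ has the law of $(G_n)$. It is independent of $(T_n)$, whose increments are independent with $T_{n+1}-T_n\sim\mathsf{Exp}(2n+1)$. Given $\mathcal F_s$, the variables $(f_{u,s})_{u\in\mathcal A_s}$ are independent copies of $f$. Each $N_t$ has a finite exponential moment. The martingale $e^{-2t}N_t$ converges almost surely and in $L^1$ to a variable $\xi$ distributed as the square of a standard normal.*

*Proof.* The first three assertions follow from the memoryless property. Solving the backward equation gives $\mathbb E[x^{N_t}]=xe^{-t}(1-(1-e^{-2t})x^2)^{-1/2}$. This yields the exponential moment and shows that $\xi$ has Laplace transform $(1+2\lambda)^{-1/2}$. Since $\mathbb E\xi=1$, the convergence holds in $L^1$. ∎

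We take $G_n=G(T_n)$. Since $N_{T_n}=2n+1$,
$$2n\,e^{-2T_n}\to\xi\qquad\text{almost surely.}\tag{1}$$

### 1.2. Paths in Apollonian networks

A **state** of a cell is a set of at most two of its sides. Let $\mathcal S$ be the set of the six non-empty states. Suppose a cell has corners $x,y,z$. A path in the closed cell has **type** $\{xy\}$ if it goes from $x$ to $y$ and avoids $z$. It has type $\{xy,yz\}$ if it goes from $x$ to $z$ through $y$.

Let $V^S(t)$ be the greatest length of a path of type $S$ in $G(t)$, and put $V(t)=(V^S(t))_{S\in\mathcal S}$. This is non-decreasing in $t$. Inequalities between vectors are coordinatewise, and $\|\cdot\|$ is the maximum norm.

A **routing** $\sigma$ is a path together with an assignment of each of its edges to a face having that edge as a side. It gives each face $u$ a state $\sigma_u$, consisting of the sides assigned to $u$. A **field** $\zeta$ gives each face a vector $\zeta_u\in[0,\infty)^{\mathcal S}$. We put $\zeta_u^\varnothing=0$, and regard scalars as constant vectors. Define
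$$\Phi^S_s(\zeta)=\max_\sigma\sum_{u\in\mathcal A_s}\zeta_u^{\sigma_u},$$
where $\sigma$ ranges over routings of type $S$ in $G(s)$. The map $\Phi_s=(\Phi_s^S)_{S\in\mathcal S}$ is monotone, positively homogeneous and subadditive, and $\|\Phi_s(\zeta)\|\le\sum_u\|\zeta_u\|$. We write $\Phi(\zeta_1,\zeta_2,\zeta_3)$ for the corresponding map on the network with a single split.

**Claim 5.** *The routings of type $S$ in $G(s+t)$ are obtained by choosing a routing $\sigma$ of type $S$ in $G(s)$, and then a routing of type $\sigma_u$ inside each $u\in\mathcal A_s$. In particular,*
$$V(s+t)=\Phi_s\big((V(t)_{u,s})_{u\in\mathcal A_s}\big).\tag{2}$$

*Proof.* Cut a routing at its visits to vertices of $G(s)$. Each piece joins two corners of some $u\in\mathcal A_s$, and its edges are assigned to faces inside $u$. Replacing each piece by the corresponding side of $u$ gives $\sigma$, and the pieces in $u$ form a routing of type $\sigma_u$.

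Conversely, routings in distinct faces have no interior vertex in common, and the one in $u$ visits only corners lying on sides in $\sigma_u$. They therefore join up to form a path. ∎

The same proof applies with $G(s)$ replaced by any network obtained from a subset of the splits, and to any path whose ends are vertices of that network.

After a single split, the routings of type $S$ are as follows. At most one side in $S$ is replaced by the two edges through the centre, and each of these two edges is assigned to either child containing it. Every other side in $S$ goes to the child containing it. Up to order, the sizes of the children's states are therefore
$$(1,0,0),\ (2,0,0),\ (1,1,0)\ \text{ if }|S|=1;\qquad(1,1,0),\ (2,1,0),\ (1,1,1)\ \text{ if }|S|=2.\tag{3}$$

Let $Y_t$ be the number of faces in $\mathcal A_t$ whose words avoid the letter $3$. This is a Yule process, so $\mathbb P(Y_1>j)=(1-e^{-1})^j$. The first bound below is essentially that of [10].

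**Claim 6.** *From any non-empty state, any two children can simultaneously be given non-empty states. Consequently $V^S(t)\ge N_t^{\log2/\log3}$ and $V^S(t)\ge Y_t$ for all $S\in\mathcal S$.*

*Proof.* The first assertion can be read off from the description above. Thus $\min_SV^S$ is at least the sum of the corresponding minima in any two children, and the bound by $Y_t$ follows by induction.

For the other bound use the two children with most faces. With $\kappa=\log2/\log3$, we need $x^\kappa+y^\kappa\ge1$ whenever $x\ge y\ge z\ge0$ and $x+y+z=1$. By concavity it suffices to check the points $(1,0,0)$, $(\frac12,\frac12,0)$ and $(\frac13,\frac13,\frac13)$, where it holds. ∎

Let $w=123123123$. The **funnel** is the network in which exactly the nine strict ancestors of $w$ have split. It has 18 faces other than $w$.

**Claim 7.** *For all $S,S'\in\mathcal S$, the funnel has a routing of type $S$ with $\sigma_w=S'$.*

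*Proof.* Write $ij$ for the side joining positions $i$ and $j$, and let $\{i,j,k\}=\{1,2,3\}$. On passing to child $i$, every non-empty state can become a single side. Moreover:

- $\{ij\}$ and $\{ij,jk\}$ can stay unchanged;
- $\{jk\}$ can become any of $\{jk\}$, $\{ij\}$, $\{ik\}$, $\{ij,ik\}$.

So some single side is attainable after the first block $123$. All three single sides are attainable after the second block, and remain so. In the third block the letter $i$ produces $\{ij,ik\}$, which survives the other two letters. ∎

### 1.3. Gaussian free fields

The Gaussian free field (GFF) on a finite connected graph, pinned at $o$, is the centred Gaussian process with $\eta_o=0$ and $\mathbb E[(\eta_x-\eta_y)^2]=R(x,y)$, the effective resistance. Its connection with cover times is due to Ding, Lee and Peres [9]. We use Zhai's sharpening, which is stated in continuous time. As remarked in [14], it transfers to discrete time by concentration of the number of jumps.

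**Theorem 8** ([14], Theorem 1.1). *Let a connected graph have edge set $E$, and put $M=\mathbb E[\max_x\eta_x]$ and $R=\max_{x,y}R(x,y)$. There are universal constants $c,C$ such that, for the walk started at $o$ and all $\lambda\ge C$,*
$$\mathbb P\Big(\big|\tau_{\rm cov}-|E|M^2\big|\ge|E|\big(\sqrt{\lambda R}\,M+\lambda R\big)\Big)\le Ce^{-c\lambda}.$$

## 2. Proofs

### 2.1. Fields on the growing network

We call a field on $\mathcal A_s$ **i.i.d.** if, given $\mathcal F_s$, its values are independent with a common deterministic law. We also write $\zeta$ for a variable with that law. The next lemma compares such a field with the network's own growth.

**Lemma 9.** *For an i.i.d. field $\zeta$ on $\mathcal A_s$,*
$$\mathbb E[\Phi_s(\zeta)\mid\mathcal F_s]\ge\tfrac12\Big(\min_S\mathbb E\zeta^S\Big)V(s).\tag{4}$$
*If $\mathbb E e^{\theta\|\zeta\|}\le3$ for some $\theta>0$, then also*
$$\mathbb E[\Phi_s(\zeta)\mid\mathcal F_s]\le\frac2\theta\,\mathbb E[V(s+1)\mid\mathcal F_s].\tag{5}$$

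*Proof.* For (4), evaluate the field on a routing of a longest path of type $S$. This routing uses at least $V^S(s)/2$ faces.

For (5), note that for all $x\ge0$,
$$\mathbb P(\|\zeta\|>x)\le\min(1,3e^{-\theta x})\le(1-e^{-1})^{\lfloor\theta x/2\rfloor}=\mathbb P(2Y_1/\theta>x).$$
We may therefore couple the field with the future of the network so that $\|\zeta_u\|\le\frac2\theta(Y_1)_{u,s}$ for every $u\in\mathcal A_s$. Claim 6 then gives $\zeta_u\le\frac2\theta V(1)_{u,s}$, and (2) finishes the proof. ∎

**Proposition 10.** *There are $\beta\in(1,2]$ and $\theta_0>0$ such that $Z(t):=e^{-\beta t}V(t)$ satisfies, for all $t\ge0$ and $S\in\mathcal S$,*
$$\mathbb EZ^S(t)\ge c\qquad\text{and}\qquad\mathbb Ee^{\theta_0\|Z(t)\|}\le3.$$

*Proof.* Put $m(t)=\mathbb E\|V(t)\|$. By (2), $m(s+t)\le e^{2s}m(t)$. With positive probability $G(1)$ is the funnel, so Claim 7 gives $\mathbb EV^S(t)\ge c\,m(t-1)\ge c\,m(t)$ for $t\ge1$. The bound $\mathbb EV^S(t)\ge c\,m(t)$ is trivial for $t\le1$. Hence (2) and (4) give
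$$m(s+t)\ge c\,m(s)m(t).\tag{6}$$
By Fekete's lemma, $\beta=\lim t^{-1}\log m(t)$ exists and $m(t)\le Ce^{\beta t}$. Clearly $\beta\le2$. Claims 4 and 6 give $\beta\ge2\log2/\log3>1$.

We next bound the tails. Since $\beta>1$, (6) lets us fix $s$ so that $\delta:=\sup_tm(t)/m(t+s)$ satisfies $e^{2s}\delta^2\le1/2$. Choose $B$ and $x_0>0$ such that
$$H(x):=\mathbb E(1+x)^{N_s}\le1+e^{2s}x+Bx^2\qquad(0\le x\le x_0).$$
Let $\varphi(x)=e^x-1-x$ and $h_t(\theta)=\mathbb E\varphi(\theta\|V(t)\|/m(t))$. For $t\le s$ we have $\|V(t)\|\le2N_s$. So there are $A\ge8B$ and $0<\theta_1\le\min(1,1/A,x_0/2)$ such that
$$h_t(\theta)\le A\theta^2\qquad(0\le\theta\le\theta_1)\tag{7}$$
for all $t\le s$.

Suppose that (7) holds at time $t$. By (2), $\|V(t+s)\|/m(t+s)$ is at most $\delta$ times a sum of $N_s$ independent copies of $\|V(t)\|/m(t)$. Since $\varphi$ is increasing on $[0,\infty)$ and $h_t(\delta\theta)\le\delta\theta$,
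$$\begin{aligned}h_{t+s}(\theta)&\le H\big(\delta\theta+h_t(\delta\theta)\big)-1-e^{2s}\delta\theta\\&\le e^{2s}A\delta^2\theta^2+4B\theta^2\le A\theta^2.\end{aligned}$$
Thus (7) holds for all $t$, and $\mathbb E\exp(\theta_1\|V(t)\|/m(t))\le3$.

Now (2) and (5) give $m(s'+t)\le Cm(t)m(s'+1)\le Cm(t)m(s')$ for all $s',t\ge0$. A second use of Fekete's lemma yields $m(t)\ge ce^{\beta t}$. Both assertions follow. ∎

### 2.2. From annealed to quenched

Proposition 10 controls averages. To obtain almost sure convergence we study the limit points of $Z(t)$ as functions of $\omega$. For an integrable function $f$ of $\omega$ with values in $[0,\infty)^{\mathcal S}$, put
$$Q_sf=e^{-\beta s}\Phi_s\big((f_{u,s})_{u\in\mathcal A_s}\big).$$
The maps $Q_s$ are monotone, positively homogeneous and continuous in $L^1$. By Claim 5 they form a semigroup, and $Q_sZ(t)=Z(s+t)$. Let $\Omega$ be the set of $L^1$ limit points of $Z(t)$ as $t\to\infty$.

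**Lemma 11.** *For $t\ge s$,*
$$\mathbb E\big\|Z(t)-\mathbb E[Z(t)\mid\mathcal F_s]\big\|^2\le Ce^{-2(\beta-1)s}.\tag{8}$$
*The set $\Omega$ is non-empty and compact, and $Q_s\Omega=\Omega$ for all $s$. Every $g\in\Omega$ satisfies $\mathbb Eg^S\ge c$ and $\mathbb Ee^{\theta_0\|g\|}\le3$.*

*Proof.* Condition on $\mathcal F_s$. Resampling the future of one face $u$ lowers $Z^S(t)$ by at most $e^{-\beta s}\|Z(t-s)_{u,s}\|$. The Efron–Stein inequality [6, Theorem 3.1] bounds the conditional variance by $Ce^{-2\beta s}N_s$. This gives (8).

For fixed $s$, the variable $\mathbb E[Z(t)\mid\mathcal F_s]$ is a function of $\mathcal A_s$, which takes countably many values, and it is bounded by $CN_s$. By diagonal extraction and dominated convergence, these variables form a relatively compact subset of $L^1$. Together with (8), this shows that $Z(t_j)$ has a convergent subsequence whenever $t_j\to\infty$, and that $\Omega$ is compact.

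Continuity gives $Q_s\Omega\subseteq\Omega$. If $Z(t_j)\to g$, any limit point $g'$ of $Z(t_j-s)$ satisfies $Q_sg'=g$. The moment bounds pass to the limit. ∎

**Lemma 12.** *For all $f,g\in\Omega$ and $s\ge0$, almost surely,*
$$Z(s)\le C\,\mathbb E[g\mid\mathcal F_s]\qquad\text{and}\qquad f\le Cg.\tag{9}$$
*Moreover, given $\theta,B,\varepsilon>0$, there are $k,\rho>0$ with the following property. If $s\ge k$ and $\chi$ is a scalar i.i.d. field on $\mathcal A_s$ with $\mathbb Ee^{\theta\chi}\le B$ and $\mathbb E\chi\le\rho$, then*
$$e^{-\beta s}\,\mathbb E[\Phi_s(\chi)\mid\mathcal F_{s-k}]\le\varepsilon\,\mathbb E[g\mid\mathcal F_{s-k}]\qquad\text{for all }g\in\Omega.\tag{10}$$

*Proof.* Write $g=Q_sg'$ with $g'\in\Omega$. Then (4) gives the first inequality in (9). Applying (5) to $f$ in the same way, we obtain
$$\mathbb E[f\mid\mathcal F_s]\le C\,\mathbb E[Z(s+1)\mid\mathcal F_s]\le C\,\mathbb E[g\mid\mathcal F_s].$$
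The second inequality follows by martingale convergence as $s\to\infty$.

For $v\in\mathcal A_{s-k}$, let $\chi'_v$ be the sum of $\chi$ over the faces of $G(s)$ inside $v$. This is an i.i.d. field on $\mathcal A_{s-k}$, and $\Phi_s(\chi)\le\Phi_{s-k}(\chi')$. We have
$$\mathbb Ee^{\theta\chi'/2}=\mathbb E\big[(\mathbb Ee^{\theta\chi/2})^{N_k}\big].$$
By uniform integrability, $\mathbb Ee^{\theta\chi/2}\to1$ uniformly as $\rho\to0$. So for each $k$ we can choose $\rho$ to make the last display at most $3$.

By (5) and (9), the left side of (10) is then at most $C\theta^{-1}e^{-\beta k}\mathbb E[g\mid\mathcal F_{s-k}]$, where $C$ does not depend on $k$. Choose $k$ large, and then choose $\rho$. ∎

The following lemma is the main step.

**Lemma 13.** *Any two elements of $\Omega$ are deterministic multiples of each other.*

*Proof.* Let $f^{(0)},g^{(0)}\in\Omega$. Choose $f^{(j)},g^{(j)}\in\Omega$ with $Q_1f^{(j+1)}=f^{(j)}$ and $Q_1g^{(j+1)}=g^{(j)}$. Let $a_j$ and $a_j'$ be the best constants for which
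$$a_jg^{(j)}\le f^{(j)}\le a_j'g^{(j)}\qquad\text{almost surely.}$$
By (9), they lie in $[1/C,C]$. By monotonicity of $Q_1$, $a_j$ decreases to a limit $a$ and $a_j'$ increases to a limit $a'$. It suffices to show that $a=a'$, so suppose that $a<a'$.

Along a subsequence, $(f^{(j)},g^{(j)})$ converges to some $(f^*,g^*)\in\Omega^2$. Since $g^*\ne0$, one of the events $\{\|f^*\|>a\|g^*\|\}$ and $\{\|f^*\|<a'\|g^*\|\}$ has positive probability. Exchanging $f$ and $g$ if necessary, assume it is the first.

Take $k,\rho$ from Lemma 12 with $\theta=\theta_0$, $B=6$ and $\varepsilon=1/4$. Fix $K$ so large that every $g\in\Omega$ satisfies $\mathbb E\|g\|\le K$ and $2\,\mathbb E[\|g\|;\|g\|>K]\le\rho$.

*Step 1: a strict gain in all coordinates.* By (9) there is $\delta>0$ such that
$$\mathcal B=\{\|f^*\|\ge(a+3\delta)\|g^*\|,\ \|g^*\|\ge\delta\}$$
has positive probability. Also $\mathbb P(\|g^*\|<\varepsilon')>0$ for every $\varepsilon'>0$. Indeed, $g^*=Q_rg'$ for some $g'\in\Omega$, and on $\{E_\varnothing>r\}$ this is $e^{-\beta r}$ times a copy of $g'$; take $r$ large.

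With positive probability, $G(1)$ is the funnel, the future of $w$ satisfies $\mathcal B$, and $\|g^*_{u,1}\|<\varepsilon'$ in the other 18 faces. Write $y=\|g^*_{w,1}\|\ge\delta$. By Claim 7, every coordinate of $e^\beta Q_1g^*$ then lies in $[y,y+18\varepsilon']$. Every coordinate of $e^\beta Q_1f^*$ is at least $(a+3\delta)y$. Taking $\varepsilon'$ small, we see that
$$\mathcal B'=\{Q_1f^*\ge(a+2\delta)Q_1g^*,\ Q_1g^*\ge\delta e^{-\beta}\}$$
has positive probability.

Next, with positive probability $N_1$ is as large as we wish and the future of every face in $\mathcal A_1$ satisfies $\mathcal B'$. In that case $Q_2f^*\ge(a+2\delta)Q_2g^*$, and Claim 6 gives $Q_2g^*\ge3K$.

Since $Q_2$ is continuous, there are $q_0>0$ and arbitrarily large $j$ for which the event
$$\mathcal M=\{f^{(j)}\ge(a+\delta)g^{(j)},\ g^{(j)}\ge2K\}$$
has probability $q\ge q_0$. By Markov's inequality, $q\le1/2$.

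*Step 2: the gain reaches the root.* Fix $i$, take such a $j\ge i+k$, and put $s=j-i$. On $\mathcal A_s$ consider the field $\zeta_u=g^{(j)}_{u,s}$. Call $u$ **marked** if its future satisfies $\mathcal M$.

Obtain $\tilde\zeta$ from $\zeta$ by replacing the value at each marked face with an independent sample from the law of $g^{(j)}$ given $\mathcal M^c$. Given $\mathcal F_s$, the field $\tilde\zeta$ is i.i.d. and independent of the marks.

Fix a coordinate $S$, which we omit from the notation. Let $J$ be the contribution of the marked faces to an optimal routing for $\zeta$. Evaluating the other two fields on this routing gives
$$e^{\beta s}f^{(i)}\ge a\Phi_s(\zeta)+\delta J\qquad\text{and}\qquad\Phi_s(\tilde\zeta)\ge\Phi_s(\zeta)-J.$$
Hence
$$e^{\beta s}f^{(i)}\ge a\Phi_s(\zeta)+\delta\big(\Phi_s(\zeta)-\Phi_s(\tilde\zeta)\big).\tag{11}$$

Now choose an optimal routing for $\tilde\zeta$, using only $\mathcal F_s$ and $\tilde\zeta$. Suppose it gives $N$ faces a non-empty state. Each of these is marked with conditional probability $q$, in which case its $\zeta$-value is at least $2K$. Otherwise its two values agree. Therefore
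$$\mathbb E[\Phi_s(\zeta)\mid\mathcal F_s,\tilde\zeta]\ge(1-q)\Phi_s(\tilde\zeta)+2qKN.$$
Put $\chi_u=\|\tilde\zeta_u\|\mathbf 1_{\{\|\tilde\zeta_u\|>K\}}$. Then $\Phi_s(\tilde\zeta)\le KN+\Phi_s(\chi)$, so
$$\mathbb E[\Phi_s(\zeta)\mid\mathcal F_s,\tilde\zeta]\ge(1+q)\Phi_s(\tilde\zeta)-2q\,\Phi_s(\chi).\tag{12}$$

Let $x$ and $\tilde x$ be the conditional expectations of $e^{-\beta s}\Phi_s(\zeta)=g^{(i)}$ and $e^{-\beta s}\Phi_s(\tilde\zeta)$ given $\mathcal F_{s-k}$. Since $q\le1/2$, we have $\mathbb Ee^{\theta_0\chi}\le6$ and $\mathbb E\chi\le\rho$. Thus (10) and (12) give $x\ge(1+q)\tilde x-qx/2$, whence $x-\tilde x\ge qx/3$. By (11),
$$\mathbb E[f^{(i)}\mid\mathcal F_{s-k}]\ge(a+\delta q_0/3)\,\mathbb E[g^{(i)}\mid\mathcal F_{s-k}].$$
Letting $j\to\infty$ gives $a_i\ge a+\delta q_0/3$. This holds for every $i$, contradicting $a_i\to a$. ∎

**Proposition 14.** *Almost surely, $Z(t)$ converges to a vector $W\in\Omega$ with strictly positive coordinates, and*
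$$W=e^{-\beta E_\varnothing}\Phi(W_1,W_2,W_3).\tag{13}$$

*Proof.* Fix $W\in\Omega$ and $s\ge0$. By Lemma 13, $Q_sW=aW$ for a constant $a$. Then $a^jW\in\Omega$ for all $j$, so the moment bounds in Lemma 11 force $a=1$.

Fix $\varepsilon>0$, and take $k,\rho$ from Lemma 12 with $\theta=\theta_0/2$ and $B=3$. Choose $t_0$ such that $\chi=\|Z(t_0)-W\|$ has mean at most $\rho$. By Cauchy–Schwarz, $\mathbb Ee^{\theta\chi}\le3$. Since $Q_sW=W$, subadditivity gives
$$|Z(t_0+s)-W|\le e^{-\beta s}\Phi_s\big((\chi_{u,s})_u\big).$$
So (10) yields, with $r=t-t_0-k\ge0$,
$$\big|\mathbb E[Z(t)\mid\mathcal F_r]-\mathbb E[W\mid\mathcal F_r]\big|\le\varepsilon\,\mathbb E[W\mid\mathcal F_r].$$

Let $t\to\infty$ along $h\mathbb N$, for a fixed $h>0$. By (8) and Borel–Cantelli, $Z(t)-\mathbb E[Z(t)\mid\mathcal F_r]\to0$ almost surely. Hence $\limsup|Z(t)-W|\le\varepsilon W$ along this sequence. As $\varepsilon$ and $h$ are arbitrary and $V$ is monotone, $Z(t)\to W$ almost surely.

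Decomposing at the first split gives (13). Let $p=\mathbb P(\min_SW^S=0)$. Claim 7 gives $\min_SW^S\ge e^{-\beta b_w}\|W_w\|$, so $p<1$. Claim 6 gives $p\le p^3$. Therefore $p=0$. ∎

From now on we set $\alpha=\beta/2$.

**Proposition 15.** *The number $\alpha$ is the only $\gamma>0$ for which*
$$X\overset d=e^{-2\gamma E}\Phi(X_1,X_2,X_3)$$
*has a non-zero solution in $[0,\infty)^{\mathcal S}$ with a finite exponential moment. Here $E\sim\mathsf{Exp}(1)$ and the copies $X_1,X_2,X_3$ of $X$ are independent.*

*Proof.* For $\gamma=\alpha$, the vector $W$ is a solution. Conversely, let $X$ be a solution. By Kolmogorov's extension theorem we can attach copies $X_u$ to the cells so that
$$X_u=e^{-2\gamma E_u}\Phi(X_{u1},X_{u2},X_{u3}),$$
with the copies in each generation independent of one another and of the lifetimes in earlier generations.

By Claim 7, every coordinate of $X$ has positive mean. By memorylessness, $X_\varnothing=e^{-2\gamma s}\Phi_s(\zeta)$ for an i.i.d. field $\zeta$ with the law of $X$. Lemma 9 and Proposition 10 then show that $e^{(\beta-2\gamma)s}$ is bounded away from $0$ and $\infty$. Hence $\gamma=\alpha$. ∎

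### 2.3. The longest path

It remains to allow the ends of the path to be anywhere. Let $L(t)$ be the length of a longest path in $G(t)$.

**Lemma 16.** *Almost surely, $e^{-\beta t}L(t)$ converges to a limit $W^*\ge\|W\|$. Moreover, $\sup_te^{-\beta t}L(t)\in L^2$.*

*Proof.* By (9) and Doob's inequality, $\Theta=\sup_t\|Z(t)\|$ is in $L^2$. Put
$$M_j=\max_{|u|=j}e^{-\beta b_u}\Theta_u.$$
This is the exponential of the maximum of a branching random walk with a modified last step. Bounding the maximum by a sum gives
$$\mathbb EM_j^2\le\Big(\frac3{1+2\beta}\Big)^j\,\mathbb E\Theta^2.$$
Since $\beta>1$, we have $\sum_jM_j\in L^2$.

Fix $t$. For a cell $u$ born by time $t$, let $L'_u$ be the greatest length of a path inside $u$ that starts at a corner or at the centre. If $u$ is a face, then $L'_u=2\le e^{\beta t}M_{|u|}$. Otherwise, cut such a path at its last visit to a corner or the centre. By Claim 5,
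$$L'_u\le3e^{\beta t}M_{|u|+1}+\max_iL'_{ui}.$$
Iterating gives $L'_u\le4e^{\beta t}\sum_{j\ge|u|}M_j$.

Let $H_k$ be the network in which exactly the cells of depth less than $k$ have split. Suppose that $H_k\subseteq G(t)$. Let $D_k(t)$ be the greatest length of a path in $G(t)$ with both ends in $H_k$. We claim that
$$0\le L(t)-D_k(t)\le8e^{\beta t}\sum_{j\ge k}M_j.\tag{14}$$
If a path meets $H_k$, its parts before the first visit and after the last visit are each bounded by some $L'_u$ with $|u|=k$. If it does not, let $v$ be the deepest cell whose interior contains the path. Then $|v|\ge k$ and the path passes through the centre of $v$, so its length is at most $2L'_v$. This proves (14).

By Claim 5, $D_k(t)$ is the maximum of $\sum_{|u|=k}V_u^{\sigma_u}(t-b_u)$ over the finitely many routings $\sigma$ in $H_k$. So $e^{-\beta t}D_k(t)$ converges by Proposition 14. Letting $k\to\infty$ in (14) proves the convergence of $e^{-\beta t}L(t)$. Taking $k=0$ gives $e^{-\beta t}L(t)\le9\sum_jM_j$. Finally, $L(t)\ge\|V(t)\|$. ∎

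*Proof of Theorem 1 and Corollary 2.* By (1) and Lemma 16, almost surely,
$$\frac{L_n}{n^\alpha}=e^{-\beta T_n}L(T_n)\,(ne^{-2T_n})^{-\alpha}\longrightarrow W^*(2/\xi)^\alpha=:\Lambda\in(0,\infty).$$
By Claim 4, $L_n$ and $T_n$ are independent and $\mathbb ET_n=\frac12\log n+O(1)$. Lemma 16 and Jensen's inequality give
$$C\ge\mathbb E[L_n^2]\,\mathbb E[e^{-2\beta T_n}]\ge c\,n^{-2\alpha}\,\mathbb E[L_n^2].$$
So $L_n/n^\alpha$ is uniformly integrable, which proves Corollary 2. The bound $\mathbb EL_n\ge cn^{0.88}$ of [10] now gives $\alpha\ge0.88$. The bound $\alpha<0.99$ is proved in Appendix A.

Finally, suppose that $\Lambda$ is bounded. Then $\|W\|\le C\xi^\alpha$. By (9) and Jensen's inequality,
$$\|V(1)\|\le C\,\mathbb E[\xi\mid\mathcal F_1]^\alpha\le CN_1^\alpha\qquad\text{almost surely.}$$
However, with positive probability $G(1)$ arises by splitting, $j$ times in succession, the face containing a fixed outer side. The $j$ centres then lie on one path between the ends of that side, so $\|V(1)\|\ge j+1$, while $N_1=2j+1$. Since $\alpha<1$, this is a contradiction for large $j$. ∎

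### 2.4. The cover time

The constant in Theorem 3 comes from the following estimate.

**Lemma 17.** *Let $u_0,\dots,u_m$ be cells with $u_j=u_{j-1}i_j$, and let $z_j$ be the centre of $u_{j-1}$. Consider the graph spanned by the corners of $u_0$ and $z_1,\dots,z_m$. The resistance between $z_m$ and any corner of $u_0$ is at most $m/14+C$. If $i_1i_2\cdots=123123\cdots$, the resistance between $z_m$ and the set of corners of $u_0$ is at least $m/14$.*

*Proof.* Append $123$ to the word $i_1\cdots i_m$. For each $j$, put masses $\frac3{14},\frac5{14},\frac6{14}$ on the corners of $u_j$, in the order in which their positions first occur in $i_{j+1}i_{j+2}\cdots$.

In passing from $u_{j-1}$ to $u_j$, the replaced corner sends its mass $\frac3{14}$ to $z_j$. In units of $\frac1{14}$, the masses of the other two corners change from $(5,6)$ to $(3,5)$, $(3,6)$ or $(5,6)$. They send their excess to $z_j$. The energy of this step is at most $(3^2+2^2+1^2)/14^2=1/14$, and different steps use different edges. Adjusting the flow along the sides of $u_0$ and $u_m$ gives the upper bound, by Thomson's principle.

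For the periodic word, call the corners of $u_0$ in order $z_{-2},z_{-1},z_0$. The earlier neighbours of $z_j$ are $z_{j-1},z_{j-2},z_{j-3}$. The function $z_j\mapsto\max(j,0)$ has energy at most $14m$, so the resistance is at least $m^2/(14m)$. ∎

*Proof of Theorem 3.* Put $\ell=\log\log n$. Let $\eta$ be the GFF on $G_n$ pinned at the starting corner $o$, and define $M$ and $R$ as in Theorem 8, conditionally on $G_n$. Since $G_n$ has $3n+3$ edges, it suffices to show that, with high probability,
$$M^2=(1+o(1))\frac{(\log n)^2}{28\ell}\qquad\text{and}\qquad R=O\Big(\frac{\log n}\ell\Big).$$

*Lower bound.* Let $m=\lfloor\log n/(2\ell)\rfloor$ and $t_0=T_{\lfloor n/2\rfloor}$. By (1), $T_n-t_0\in(\frac14,\frac12)$ with high probability.

Call a face of $G(t_0)$ a **tube** if it undergoes $m$ successive splits along the periodic word by time $t_0+\frac14$, and no other split by time $t_0+\frac12$. Given $\mathcal F_{t_0}$, the faces are tubes independently, each with probability at least $C^{-m}/m!=n^{-1/2+o(1)}$. So with high probability there are at least $n^{1/2-o(1)}$ tubes.

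By the Markov property, inside the tubes $\eta$ is a centred harmonic part plus independent GFFs with zero boundary values. By Lemma 17, each of these has variance at least $m/14$ at the last vertex of its tube. Jensen's inequality removes the harmonic part and gives
$$M^2\ge(1-o(1))\cdot2\cdot\frac m{14}\cdot\frac{\log n}2=(1-o(1))\frac{(\log n)^2}{28\ell}.$$

*Upper bound.* Put $h=\ell^2$ and $s=\frac12\log n-2h$. With high probability $s+h\le T_n\le s+3h$. We first show that every vertex of $G(s)$ is within resistance $o(\log n/\ell)$ of $o$ in $G_n$.

Let $J=\lceil10\log n\rceil$. The expected number of cells of depth $J$ born by time $s$ is at most $(3s)^J/J!\to0$. Fix a word of length $J$, let $z_1,\dots,z_J$ be the centres along it, and put $z_0=o$. The edge $z_{j-1}z_j$ is a side of some child $v_j$, off the word, of the cell with centre $z_j$.

The descendants of $v_j$ containing this side form a chain, and their centres are common neighbours of $z_{j-1}$ and $z_j$. The number of these inserted within time $h$ of the birth of $v_j$ is Poisson with mean $h$, independently over $j$. Call $j$ bad if this number is below $h/2$, which has probability at most $e^{-h/8}$.

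The probability that some word has at least $16J/h$ bad indices is at most $3^J2^Je^{-2J}\to0$. If $z_j\in G(s)$, then in $G_n$ we have $R(z_{j-1},z_j)\le1$, and $R(z_{j-1},z_j)\le4/h$ unless $j$ is bad. By the triangle inequality, every vertex of $G(s)$ is within resistance $20J/h=o(\log n/\ell)$ of $o$.

For a vertex $z$ inserted after time $s$, let $m(z)$ be the number of splits after time $s$ along its ancestral line, including the one that inserts it. Put $m(z)=0$ for $z\in G(s)$, and write $m(z)=x(z)\log n/\ell$. By Lemma 17, uniformly in $z$,
$$\operatorname{var}(\eta_z)=R(o,z)\le\Big(\frac{x(z)}{14}+o(1)\Big)\frac{\log n}\ell.\tag{15}$$

For $m\ge1$, the expected number of vertices inserted by time $s+3h$ with $m(z)=m$ is at most $e^{2s}3^m(3h)^m/m!$. Fix a small $\varepsilon>0$. By Markov's inequality, with high probability the actual numbers are at most $n^{1+\varepsilon}(18h)^m/m!$ for all $m\ge1$. Thus no vertex has $x(z)>2$, which gives the bound on $R$. For each value $x\in[\varepsilon,2]$, at most $n^{1-x+\varepsilon+o(1)}$ vertices have $x(z)=x$.

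Let $y^2=(1+20\varepsilon)(\log n)^2/(28\ell)$. Then
$$M\le y+\sum_z\mathbb E[(\eta_z-y)^+\mid G_n]\le y+\sqrt R\sum_{z\ne o}e^{-y^2/(2\operatorname{var}\eta_z)}.$$
By (15), the vertices with $x(z)<\varepsilon$ contribute at most $n^{1-1/(4\varepsilon)+o(1)}$ to the last sum. Those with $x(z)=x\in[\varepsilon,2]$ contribute at most
$$n^{1-x+\varepsilon-(1+20\varepsilon)/(4x)+o(1)}\le n^{-\varepsilon},$$
since $1-x\le1/(4x)$. There are $O(\log n)$ values of $x$, so $M\le y+o(1)$. As $\varepsilon$ is arbitrary, this gives the asymptotics of $M$. Theorem 8 with $\lambda=\ell$ completes the proof. ∎

## References

1. A. Adhikari, J. Borga, T. Budzinski, W. Da Silva and D. Sénizergues, *The longest increasing subsequence of Brownian separable permutons*, preprint (2025).
2. D. Aldous and A. Bandyopadhyay, *A survey of max-type recursive distributional equations*, Ann. Appl. Probab. 15 (2005).
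3. O. Angel, C. Goldschmidt and P. Michaeli, *Cover times of random recursive trees and linear preferential attachment trees*, arXiv:2611.18353.
4. J. D. Biggins, *How fast does a general branching random walk spread?*, in Classical and Modern Branching Processes, Springer, 1997.
5. G. Birkhoff, *Extensions of Jentzsch's theorem*, Trans. Amer. Math. Soc. 85 (1957).
6. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
7. A. Collevecchio, A. Mehrabian and N. Wormald, *Longest paths in random Apollonian networks and largest $r$-ary subtrees of random $d$-ary recursive trees*, J. Appl. Probab. 53 (2016).
8. C. Cooper and A. Frieze, *Long paths in random Apollonian networks*, Internet Math. 11 (2015).
9. J. Ding, J. R. Lee and Y. Peres, *Cover times, blanket times, and majorizing measures*, Ann. of Math. 175 (2012).
10. E. Ebrahimzadeh, L. Farczadi, P. Gao, A. Mehrabian, C. M. Sato, N. Wormald and J. Zung, *On longest paths and diameter in random Apollonian networks*, Random Structures Algorithms 45 (2014).
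11. A. Frieze and C. E. Tsourakakis, *Some properties of random Apollonian networks*, Internet Math. 10 (2014).
12. J. Jonasson and O. Schramm, *On the cover time of planar graphs*, Electron. Commun. Probab. 5 (2000).
13. I. Kolossváry, J. Komjáthy and L. Vágó, *Degrees and distances in random and evolving Apollonian networks*, Adv. in Appl. Probab. 48 (2016).
14. A. Zhai, *Exponential concentration of cover times*, Electron. J. Probab. 23 (2018).
15. T. Zhou, G. Yan and B.-H. Wang, *Maximal planar networks with large clustering coefficient and power-law degree distribution*, Phys. Rev. E 71 (2005).

## Appendix A. An upper bound for the exponent

Here we deduce from (13) the remaining assertion of Theorem 1.

*Proof that $\alpha<0.99$.* Put $\Gamma=W/\xi^\alpha=\lim_nV(T_n)/(2n+1)^\alpha$. This is a function of the sequence $(G_n)$, while $\xi$ is a function of $(T_n)$. They are therefore independent, and $\Gamma$ has finite moments of all orders because $W$ does.

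Since $\xi=e^{-2E_\varnothing}(\xi_1+\xi_2+\xi_3)$, equation (13) becomes
$$\Gamma=\Phi(P_1^\alpha\Gamma_1,P_2^\alpha\Gamma_2,P_3^\alpha\Gamma_3),\qquad P_i=\frac{\xi_i}{\xi_1+\xi_2+\xi_3}.$$
The $\Gamma_i$ are independent of $(P_1,P_2,P_3)$. By Claim 4, the $P_i$ are distributed as the squared coordinates of a uniform point on the unit sphere in $\mathbb R^3$.

Give a state the weight $\nu(S)=0$, $1$ or $3/2$ according as $|S|=0$, $1$ or $2$. If some $P_i$ exceeds $1/2$, let $\pi_i=2/3$ for that index and $\pi_j=1/3$ for the other two. Otherwise let every $\pi_i$ be $1/2$. Checking the six patterns in (3) shows that every single-split routing of type $S$ satisfies
$$\sum_i\pi_i\,\nu(\sigma_i)\le\nu(S).$$

Fix $q>0$. Hölder's inequality gives $(\sum x_i)^{1+q}\le(\sum c_i)^q\sum x_i^{1+q}c_i^{-q}$ for $x_i\ge0$ and $c_i>0$. Apply it to the children with non-empty states, taking $c_i=\pi_i\nu(\sigma_i)$. It follows that $A=\max_S(\Gamma^S)^{1+q}\nu(S)^{-q}$ satisfies
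$$A\le\sum_i\pi_i^{-q}P_i^{\alpha(1+q)}A_i.$$
As $0<\mathbb EA<\infty$, we conclude that
$$1\le\mathbb E\sum_i\pi_i^{-q}P_i^{\alpha(1+q)}.\tag{16}$$

Suppose that $\alpha\ge0.99$, and take $q=17/33$, so that $\alpha(1+q)\ge3/2$. The variable $\sqrt{P_1}$ is uniform on $[0,1]$. Given $P_1$, we have $P_2=(1-P_1)\cos^2U$ for a uniform angle $U$, and $\mathbb E|\cos U|^3=4/(3\pi)$. Thus $\mathbb E\sum_iP_i^{3/2}=3/4$.

The indices with $\pi_i=2/3$ and with $\pi_i=1/3$ contribute, respectively,
$$3\int_{1/\sqrt2}^1x^3\,dx=\frac9{16}\qquad\text{and}\qquad\frac8\pi\int_{1/\sqrt2}^1(1-x^2)^{3/2}\,dx=\frac34-\frac2\pi$$
to this expectation. The right side of (16) is therefore at most
$$\begin{aligned}&\frac9{16}\Big(\frac32\Big)^q+\Big(\frac34-\frac2\pi\Big)3^q+\Big(\frac2\pi-\frac9{16}\Big)2^q\\&\qquad\le0.5625\cdot1.2323+0.1134\cdot1.7612+0.0742\cdot1.4292<0.999.\end{aligned}$$
This contradicts (16). ∎
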